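# Persistent currents and Josephson vortices in a double-ring supersolid at any superfluid fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analyses of the yrast line predict that an annular dipolar supersolid loses its persistent currents when the superfluid fraction $f_s$ falls below about $1/2$. We prove that large rings have no such threshold. We use the three-dimensional extended Gross-Pitaevskii functional in a concentric double-ring trap of radius $R$, and assume only that the gas is dense enough to fill the trap. Every winding number up to a constant times $R$ is then carried by a local energy minimum, protected by a barrier that stays finite as $R$ grows. For well-separated rings the two windings can be chosen independently, so all combinations of central and Josephson vortex charges in this range are metastable without rotation. The ground state need not be periodic, unique or nondegenerate. We also construct dipolar ground states that satisfy the assumption and have arbitrarily small $f_s$.

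## I. Introduction

A condensate in a ring can keep a quantized circulation long after stirring has stopped [1]. Following Bloch [2], such a persistent current is usually identified with a local minimum of the yrast line, the lowest energy at a given angular momentum $L$. Two concentric rings can carry different circulations. The difference is stored in Josephson vortices on the barrier between them [3].

Dipolar supersolids [4] add a density modulation, which can carry angular momentum by rotating rigidly. For $N$ atoms on a ring of radius $R$, with $\hbar$ and the mass set to one, the branch with winding number $q$ is modeled by [5,6]

$$E_q(L)-E_0=\frac{N}{2R^2}\Big[f_sq^2+\frac{(L/N-qf_s)^2}{1-f_s}\Big].\tag{1}$$

Its minimum is a local minimum of the yrast line only if $f_s>1-1/(2|q|)$. Nilsson Tengstrand et al. [5] concluded that a persistent current requires $f_s>1/2$. Preti et al. [6] obtained the protecting barrier

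$$E_b=\frac{N}{8R^2}\frac{(2f_s-1)^2}{1-f_s},\tag{2}$$

which closes at $f_s=1/2$. Schubert, Mukherjee, Pfau and Reimann [7] studied the double ring. They found numerically states with a few central vortices (CVs) and inter-ring Josephson vortices (JV$_1$s). From the yrast line they derived a threshold $f_s^c\ge1/2$, below which these states should decay once the rotation stops. Later work addressed the excitations of rotating rings [8].

Other results suggest that metastability should not depend on the yrast line. Kunimi, Nagai and Kato [9] noted that changing the winding of a one-dimensional supersolid requires a phase slip. Linear stability analyses give nonzero critical velocities for soft-core and lattice supersolids [10], and currents survive in rings with many imposed junctions [11]. In Ginzburg-Landau theory, permanent currents have been constructed rigorously by minimizing within topological sectors [12,13]. Those constructions use the fact that the energy holds the modulus near a known constant. In a supersolid the density is unknown and can be very small between droplets.

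Here we adapt the sector method to the full dipolar functional. Theorem 1 gives metastable states for all windings up to order $R$, with a barrier of order one and no condition on $f_s$. At fixed line density and fixed $f_s<1$, Eqs. (1) and (2) allow only a bounded number of windings and a barrier of order $1/R$. Theorem 2 shows that Theorem 1 covers ground states with arbitrarily small $f_s$, so the threshold of Refs. [5–7] is not a necessary condition.

Section II defines the model, Sec. III states and discusses the results, and Sec. IV concludes. The proofs are in Appendices A–C.

## II. Model and methods

We use radial oscillator units and cylindrical coordinates $(r,\phi,z)$. The trap is that of Ref. [7],

$$V=U(r-R)+\tfrac12\lambda^2z^2,\qquad U(y)=\tfrac12\big(y^2+V_Be^{-y^2/\sigma^2}\big)-U_0,$$

where $U_0$ makes $\min U=0$. For dipoles along $z$ and density $n=|\psi|^2$, the energy is

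$$E[\psi]=\int\Big[\tfrac12|\nabla\psi|^2+Vn+f(n)\Big]+\frac A2\langle n,Kn\rangle,\qquad f(n)=\tfrac12(g-g_{\rm dd})n^2+\tfrac25\gamma n^{5/2}.\tag{3}$$

Here $g=4\pi a$, $g_{\rm dd}=\epsilon_{\rm dd}g$ and $A=3g_{\rm dd}$. The Lee-Huang-Yang coefficient is $\gamma=\frac{32}{3}g\sqrt{a^3/\pi}\,(1+\frac32\epsilon_{\rm dd}^2)$ [14]. The operator $K$ has Fourier multiplier $k_z^2/k^2$. Thus $0\le K\le1$, and its kernel away from the origin is bounded by $|\mathbf r|^{-3}$. We write $\Phi=AKn$.

A state is a wave function of finite energy. It is normalized if $\int n=N$, and $E_0$ is the lowest energy of a normalized state. With $\mathbf j=\operatorname{Im}\bar\psi\nabla\psi$, the flow energy of a normalized state satisfies

$$P[\psi]=\frac12\int\frac{|\mathbf j|^2}{n}=E[\psi]-E[|\psi|]\le E[\psi]-E_0.\tag{4}$$

Let $E(\Omega)$ be the minimum of $E-\Omega L$ over normalized states. The superfluid fraction of a ground state is [15]

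$$f_s=1-\frac I{I_c},\qquad I_c=\int r^2n,\qquad I=\liminf_{\Omega\to0}\frac{2[E_0-E(\Omega)]}{\Omega^2}.$$

This $I$ equals $\lim L/\Omega$ whenever that limit exists.

**Traps.** Windings are measured along circles $r=r_m$, $z=0$, which we call tracks. We consider two families of traps.

- *Connected rings.* The parameters $V_B\ge0$ and $\sigma$ are fixed, and there is one track, $r_1=R$. The single ring is the case $V_B=0$.
- *Separated rings.* The ratio $\beta=V_B/\sigma^2>1$ is fixed. There are two tracks at the potential minima $r_{1,2}=R\mp\sigma\sqrt{\ln\beta}$, and we require $r_1\ge R/2$.

A statement holds in *large traps* if it holds for all sufficiently large $R$ and, for separated rings, all sufficiently large $\sigma$. The two thresholds are independent, so $\sigma$ may stay fixed as $R$ grows.

Let $d$ be the distance to the nearest track. In both families $1+V\ge c(1+d)^2$. Seen from a point of a track, $V$ converges locally uniformly, as the trap becomes large, to the straight guide

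$$V_\infty=U_\infty(y)+\tfrac12\lambda^2z^2.$$

Here $U_\infty=U$ for connected rings and $U_\infty=y^2\ln\beta$ for separated rings.

**Filling condition.** A self-bound cloud may leave part of a large ring empty, and this case must be excluded. Let $E_\infty$ be the functional (3) with potential $V_\infty$. The lowest energy per atom of a finite cloud in the guide is

$$\mu_0=\inf\big\{E_\infty[\varphi]/\|\varphi\|_2^2:\ 0\le\varphi\in C_c^\infty(\mathbb R^3),\ \varphi\ne0\big\}.$$

It is finite because $f(n)\ge-Cn$. We assume that, for some fixed $\varepsilon>0$,

$$\varepsilon\le N/R\le1/\varepsilon,\qquad E_0/N\ge\mu_0+\varepsilon.\tag{5}$$

For any interaction parameters, this holds at every sufficiently high line density. Indeed, if $E_0/N\le M$, then $\int(d^2n+n^{5/2})\le C_MN$. Half of the atoms then lie in a volume $C_MR$, and Hölder's inequality gives $N\le C_MR$.

**Winding numbers.** A state of finite energy need not be continuous, so we use local averages. Put $J=\lfloor R\rfloor$ and $\phi_j=2\pi j/J$. Let $w_{m,j}$ be the average of $\psi$ over the ball of radius $1/4$ centered on track $m$ at angle $\phi_j$.

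We call $\psi$ *regular* if no average vanishes and $|\arg(w_{m,j+1}/w_{m,j})|<\pi/4$ for all $m,j$. Its windings are then the integers

$$q_m=\frac1{2\pi}\sum_{j=1}^{J}\arg\frac{w_{m,j+1}}{w_{m,j}}.$$

We write $q=(q_m)$ and $|q|=\sum_m|q_m|$. Regular states form an open set in the $L^2$ topology, on which $q$ is locally constant.

## III. Results and Discussions

### A. Non-rotating metastable states

**Theorem 1.** *Fix the interaction parameters, $\lambda>0$, one of the two families of traps, $\varepsilon>0$ and a distance $D_0$. There are $c,\Delta>0$ such that the following holds in all large traps satisfying (5).*

*(i) For every $q$ with integer entries and $|q|\le cR$, there is a stationary state $\psi_q$ that is a local minimizer of $E$ at fixed $N$. It is regular, has no zeros within distance $D_0$ of the tracks, and its phase winds $q_m$ times along track $m$.*

*(ii) Consider an $L^2$-continuous path of normalized states that starts at a regular state with these windings $q$, for example at $\psi_q$. If $E\le E[\psi_q]+\Delta$ along the path, then every state on it is regular with windings $q$.*

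*(iii) Every normalized state with $E\le E_0+\Delta$ is regular.*

Angular momentum is not constrained. Part (ii) therefore covers both real-time evolution and damped evolution that loses energy and angular momentum at fixed $N$.

The mean flow velocity along a track is $q_m/r_m$, so the range $|q|\le cR$ means that the critical velocity stays positive as $R\to\infty$. The order of the barrier is optimal, since a winding can always be changed at a cost bounded independently of $R$ (Appendix B).

#### 1. Separated rings

The windings $q_1$ and $q_2$ are independent. In the plane $z=0$, the state $\psi_q$ has total vortex charge $q_1$ inside the inner ring and $q_2-q_1$ between the rings. In the notation of Ref. [7],

$$(q_{\rm CV},q_{{\rm JV}_1})=(q_1,\,q_2-q_1).$$

There are thus at least of order $R^2$ distinct metastable charge configurations at $\Omega=0$. They include counter-rotating rings and states with a finite line density of Josephson vortices. The barrier between the rings is finite, and tunneling and the inter-ring dipolar interaction are fully included.

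#### 2. Connected rings

Choose $D_0$ so that the tube around the track contains both potential minima. The two rings then share the winding $q$, and the vortex charge lies in the central hole. These states exist for every fixed barrier, including none.

### B. Small superfluid fractions

The filling condition (5) does not hide a lower bound on $f_s$.

**Theorem 2.** *Fix either family of traps and any $\eta>0$. There are $a,\lambda,\varepsilon>0$ and $\epsilon_{\rm dd}>1$ with the following property. In every large trap there is an $N$ satisfying (5) for which every ground state breaks rotational symmetry and has $f_s<\eta$.*

The examples have $\epsilon_{\rm dd}$ slightly above one and weak confinement along the dipoles, and they obey the physical relation between $\gamma$, $a$ and $\epsilon_{\rm dd}$. For $\eta<1/2$, the yrast criterion predicts no persistent current in these systems. Theorem 1 provides one for every nonzero $q$ with $|q|\le cR$.

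### C. Rotational ground states and the yrast line

Theorem 1 also shows where the yrast argument fails. The branches $q=0$ and $q=1$ of Eq. (1) cross at $L=N/2$, at an energy $O(1/R)$ above $E_0$. Equation (2) treats this crossing as a route from one branch to the other. However, the two states at the crossing have different windings. By (iii), every path between them rises above $E_0+\Delta$.

The same reasoning applies to states prepared by rotation.

**Corollary.** *Under the assumptions of Theorem 1, there is $c'>0$ such that every rotating ground state with $|\Omega|\le c'R^{-3/2}$ is regular. After the rotation is switched off, its windings are conserved by every continuous evolution that preserves $N$ and does not increase $E$.*

*Proof.* Put $\mathcal E=E[\psi]-E_0$. Comparison with a real ground state, the Cauchy-Schwarz inequality and (4) give

$$\mathcal E\le|\Omega L|\le|\Omega|\Big(2\mathcal E\int r^2n\Big)^{1/2}.$$

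Since $\int r^2n\le C(R^3+\mathcal E)$, we get $\mathcal E\le C\Omega^2R^3\le\Delta$ for small $c'$. Now apply (iii). ∎

This range of $\Omega$ extends far beyond the vortex nucleation frequency, which is about $1/(2R^2)$ [5,7].

## IV. Conclusions

A large annular dipolar condensate that fills its trap supports persistent currents up to a nonzero flow velocity, however small its superfluid fraction. In a separated double ring, the same holds independently for the two rings, which stabilizes arbitrary combinations of central and Josephson vortex charges up to order $R$.

The constants $c$ and $\Delta$ and the required trap size come from a compactness argument and are not explicit. They depend on the parameters, and we expect $c$ and $\Delta$ to be small when $f_s$ is small. The theorems therefore do not decide the particular eight- and nine-droplet examples of Ref. [7]. They also do not address the inter-droplet vortices found there at fast rotation, or thermal and quantum phase slips. Computing the true phase-slip barrier for such small rings is a natural next step.

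## Appendix A: Local structure of almost minimizers

In Appendices A and B, traps are large and satisfy (5). Constants depend only on the data fixed in Theorem 1. Put

$$e=|\nabla\psi|^2+(1+V)n+n^{5/2}.$$

A trial state uniform along a track gives $E_0\le CR$. Since $f(n)\ge\frac15\gamma n^{5/2}-Cn$, every normalized state with $E\le CR$ obeys $\int(e+n^2+\Phi^2)\le CR$. Using $\int n^2\le(\int n)^{1/3}(\int n^{5/2})^{2/3}$, we obtain for $D\ge1$

$$\int_{d\ge D}n\le\frac{CR}{D^2},\qquad\int_{d\ge D}\big(|\psi||\nabla\psi|+n+n^2+|\Phi|n\big)\le\frac{CR}{D^{1/3}}.\tag{A1}$$

### 1. Sectors

Let $\mathcal A_q$ be the set of states, of any norm, for which there are real numbers $\theta_{m,j}$ with

$$w_{m,j}=|w_{m,j}|e^{i\theta_{m,j}},\qquad|\theta_{m,j+1}-\theta_{m,j}|\le\frac\pi2,\qquad\theta_{m,j+J}=\theta_{m,j}+2\pi q_m.$$

This set is closed under $L^2$ limits and is empty unless $|q_m|\le J/4$. It is preserved by multiplication with nonnegative cutoff functions that are constant on each ball. A regular state lies in exactly one $\mathcal A_q$, and nonnegative states lie in $\mathcal A_0$.

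Every state in $\mathcal A_q$ satisfies the *link condition* $\operatorname{Re}(\bar w_{m,j}w_{m,j+1})\ge0$. We use the following converse.

*Replacement rule.* Let $\psi\in\mathcal A_q$. Suppose that $\psi'$ satisfies the link condition and has the same averages as $\psi$ except on $M$ consecutive balls of one track. Then $\psi'\in\mathcal A_{q'}$ for some $q'$ with $|q'-q|\le M+3$.

To see this, keep the phases modulo $2\pi$ on all balls other than these $M$ and their two neighbors. A run of vanishing averages between two prescribed phases spans at least two links, which can absorb any phase difference modulo $2\pi$. At most $M+3$ increments change.

We also fix a smooth nondecreasing staircase $\Theta(\phi)$. It equals $\phi_j$ on the balls at angle $\phi_j$ and satisfies $\Theta'\le2$ and $\Theta(\phi+2\pi)=\Theta(\phi)+2\pi$.

For $0<\kappa\le1$, call a normalized $\psi\in\mathcal A_q$ a *$\kappa$-minimizer* if

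$$E[\psi']\ge E[\psi]-\kappa(1+|q'-q|)\tag{A2}$$

for all $q'$ and all normalized $\psi'\in\mathcal A_{q'}$. Comparison with a nonnegative ground state gives $E[\psi]\le CR$.

To remove the norm constraint, write $E[\sqrt t\,\psi]=tT_1+t^2T_2+t^{5/2}T_3$ and set

$$\mu=\frac{T_1+2T_2+\frac52T_3}{N},\qquad G=E-\mu\|\cdot\|_2^2.$$

Then $|\mu|\le C$. Let $\psi'\in\mathcal A_{q'}$ have particle number $N'$ with $|N'-N|\le N/2$, and suppose that $\delta=|N'-N|+\sum_i|T_i'-T_i|\le CR$. Taylor expansion at $t=N/N'$ gives

$$E[\sqrt t\,\psi']=E[\psi']-\mu(N'-N)+O(|N'-N|\delta/R).$$

Hence (A2) implies

$$G[\psi']-G[\psi]\ge-\kappa(1+|q'-q|)-C|N'-N|\,\delta/R.\tag{A3}$$

### 2. Uniform bounds

**Lemma 1.** *For a $\kappa$-minimizer and any unit cube $Q$ at distance $d_Q$ from the tracks,*

$$\int_Qe\le C\kappa+C(1+d_Q)^{-4},\qquad\|\Phi\|_{L^2(Q)}\le C.$$

*The contribution to $\Phi$ at any point from the density at distance greater than $\rho\ge2$ is at most $C\rho^{-1/3}$.*

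*Proof.* Let $0\le\chi\le1$ be smooth and constant on each ball, with uniformly bounded first and second derivatives. Suppose $\int(1-\chi^2)n\le N/2$. Apply (A3) to $\chi\psi\in\mathcal A_q$. Using

$$\int|\nabla(\chi\psi)|^2=\int\big(\chi^2|\nabla\psi|^2-n\chi\nabla^2\chi\big)$$

and $K\le1$, we find

$$\int(1-\chi^2)e\le C\kappa+C\int_{\chi\ne1}\big(n+n^2+|\Phi|n\big).\tag{A4}$$

Let $X=1+\sup_Q\int_Qe\le CR$. Hölder's inequality gives $\|n\|_{L^2(Q)}\le X^{2/5}$. The mass in a cube satisfies

$$\int_Qn\le C\min\{X^{2/5},\,X(1+d_Q)^{-2}\}\le CX^{1/2}(1+d_Q)^{-1/3}.$$

For $1\le D\le\rho$, a ball of radius $\rho$ contains at most $C\rho D^2$ lattice cubes with $d_Q\le D$. Its mass is therefore at most $CX^{1/2}\rho^{8/3}$. Summing the kernel bound over dyadic shells bounds the part of $\Phi$ from beyond distance $\rho$ by $CX^{1/2}\rho^{-1/3}$. The near part is controlled by $K\le1$. Thus $\|\Phi\|_{L^2(Q)}\le CX^{1/2}$.

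Take $\chi=0$ on $Q$ and $\chi=1$ outside a concentric cube $Q^*$ of fixed size. This removes a mass $O(R^{2/5})$, so (A4) applies. It gives $X\le C(1+X^{9/10})$, hence $X\le C$.

The last integral in (A4) is now at most $C\|n\|_{L^2(Q^*)}$. By interpolation and Sobolev's inequality on $Q^*$,

$$\|n\|_2\le\|n\|_1^{1/4}\|n\|_3^{3/4}\le C(1+d_Q)^{-1/2}\int_{Q^*}e.$$

Iterating (A4) eight times completes the proof. ∎

**Lemma 2.** *In large traps, every $\kappa$-minimizer has $\mu\ge\mu_0+\varepsilon/2$.*

*Proof.* We remove a thin angular sector and average over its position.

First let $\chi_0(r)$ vanish for $r\le R/8$ and equal one for $r\ge R/4$. By (A1) and (A4), replacing $\psi$ with $\chi_0\psi$ changes $N$ and each $T_i$ by $o(R)$.

Fix a small $t>0$. Let $0\le\chi\le1$ be smooth and $2\pi$-periodic, zero on an arc of length $2\pi t$ and one outside an arc of length $2\pi(t+t^2)$. Put

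$$\psi_\alpha=\chi_\alpha\chi_0\psi\in\mathcal A_q,\qquad\chi_\alpha=\chi(\Theta(\phi)-\alpha).$$

On $r\ge R/8$, the function $\chi_\alpha$ has Lipschitz constant $C_t/R$. Its gradient contributes $O(1)$ to the kinetic energy at fixed $t$. With $n_0=\chi_0^2n$, the dipolar term obeys

$$\big|\langle\chi_\alpha^2n_0,K\chi_\alpha^2n_0\rangle-\langle\chi_\alpha^4n_0,Kn_0\rangle\big|\le\iint\frac{|\chi_\alpha^2(\mathbf r)-\chi_\alpha^2(\mathbf r')|^2}{|\mathbf r-\mathbf r'|^3}\,n_0(\mathbf r)n_0(\mathbf r').$$

The right side is at most $C_tR^{-2}(N^2+\|n\|_2^2)=O(1)$.

The averages over $\alpha$ of $\chi_\alpha^2$, $\chi_\alpha^4$ and $\chi_\alpha^5$ are constants equal to $1-t+O(t^2)$. The average of $G[\psi_\alpha]$ is therefore $(1-t)G[\psi]+O(t^2R)+o(R)$, and that of $\delta$ is at most $CtR+o(R)$.

For every $\alpha$, splitting space at $d=t^{-1/4}$ and using Lemma 1 and (A1) gives $|N'-N|\le C\sqrt t\,R$. Averaging (A3) now yields

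$$tG[\psi]\le Ct^{3/2}R+o(R).$$

Choosing $t$ small and then the trap large gives $G[\psi]\le\varepsilon N/2$. Finally, $\mu N=E[\psi]-G[\psi]\ge E_0-\varepsilon N/2$, and (5) applies. ∎

### 3. Limits have no nodes and constant phase

We use the strong maximum principle in the following form [16]. Suppose that $0\le u\in H^1_{\rm loc}(\mathbb R^3)$ satisfies $(-\nabla^2+\mathcal V)u\ge0$ weakly, with $\mathcal V\in L^p_{\rm loc}$ and $p>3/2$. Then either $u=0$, or $u$ is bounded away from zero on every compact set.

**Lemma 3.** *Let $\psi_k$ be $\kappa_k$-minimizers with $\kappa_k\to0$, $R_k\to\infty$ and, for separated rings, $\sigma_k\to\infty$. For each $k$, place the origin at the center of any one ball, with the $x$ axis along the track. Then a subsequence converges weakly in $H^1_{\rm loc}$ to $e^{i\alpha}u$, where $\alpha$ is constant and $u$ is bounded away from zero on compact sets.*

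*Proof. Step 1: the limit problem.* By Lemmas 1 and 2 we can pass to a subsequence along which:

- $\psi_k\to\psi$ weakly in $H^1_{\rm loc}$ and strongly in $L^p_{\rm loc}$ for $p<6$;
- $\Phi_k\to\Phi=AKn$ in $L^2_{\rm loc}$;
- $\mu_k\to\mu>\mu_0$;
- the ball centers tend to equally spaced points $(x_j,0,0)$, with spacing at least $\pi$.

The limit obeys $\int_Qe\le C(1+d_Q)^{-4}$. Its energy in a slab of unit thickness in $x$ is therefore uniformly bounded, with uniformly small transverse tails.

For a modification $\tilde\psi$ of $\psi$ within a bounded range of $x$, put $\delta n=\tilde n-n$ and

$$\mathcal G(\tilde\psi,\psi)=\int\Big[\tfrac12\big(|\nabla\tilde\psi|^2-|\nabla\psi|^2\big)+(V_\infty+\Phi-\mu)\delta n+f(\tilde n)-f(n)\Big]+\frac A2\langle\delta n,K\delta n\rangle.$$

All modifications below have finite energy in slabs and satisfy $|\tilde\psi|\le|\psi|$ outside a compact set. We claim that $\mathcal G(\tilde\psi,\psi)\ge0$ if, for some $j_-<j_+$:

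- (a) the averages are unchanged outside $[j_-,j_+]$;
- (b) the link condition holds within $[j_-,j_+]$;
- (c) at each end, either $\tilde w_{j_\pm}=0$ or the link condition with the outer neighbor is strict.

To prove this, cut off $\tilde\psi-\psi$ at a large transverse distance, which changes $\mathcal G$ arbitrarily little, and add the result to $\psi_k$. Then add $o(1)$ multiples of bump functions in the balls, so that the averages equal $\tilde w_j$ on $[j_-,j_+]$ and equal those of $\psi_k$ elsewhere. For large $k$ the replacement rule applies, with $|q'-q|$ and $\delta$ bounded. The total perturbation converges strongly in $H^1$, so (A3) passes to the limit and proves the claim.

Write $u=|\psi|$ and $P=P[\psi]\in[0,\infty]$. For $0\le\varphi\in C_c^\infty$, put $H(\varphi)=\mathcal G(u+\varphi,u)$.

*Step 2: it suffices to show $P=0$ and $H\ge0$.* If $H\ge0$, then $u\ne0$. Otherwise $H(\varphi)=E_\infty[\varphi]-\mu\|\varphi\|_2^2$, which takes negative values because $\mu>\mu_0$. The first variation of $H$ gives

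$$\big(-\tfrac12\nabla^2+V_\infty+f'(n)+\Phi-\mu\big)u\ge0.$$

The potential is in $L^2_{\rm loc}$, so $u$ is locally bounded away from zero. If also $P=0$, then $\psi/u\in H^1_{\rm loc}$ has zero gradient and is constant.

*Step 3: a rough comparison.* Let $\chi(x)$ vanish within distance $1/2$ of $x_{j_\pm}$ and equal one beyond distance $1$. Take $\tilde\psi=\chi(u+\varphi)$ between these two points and $\tilde\psi=\chi\psi$ outside. Conditions (a)–(c) hold.

The two cuts cost at most a constant. Their dipolar cross term with the perturbation $\varphi$ vanishes as $j_\pm\to\pm\infty$. Therefore

$$P\le C+H(\varphi),$$

with $C$ independent of $\varphi$. In particular, $P<\infty$ and $H\ge-C$.

*Step 4: behavior at infinity.* Along subsequences $j_\pm\to\pm\infty$, the translates of $\psi$ by $x_{j_\pm}$ converge as in Step 1 to limits $\psi_\pm$. Their currents vanish because $P<\infty$.

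Their functionals $H_\pm$ are nonnegative. Indeed, if $H_\pm(\varphi)<0$, a sum of $M$ widely separated translates of $\varphi$ would give $H\le MH_\pm(\varphi)/2$. For large $M$ this contradicts $H\ge-C$.

Step 2, applied to $\psi_\pm$, gives $\psi_\pm=e^{i\alpha_\pm}u_\pm$ with $u_\pm>0$.

*Step 5: a sharp comparison.* Let $\vartheta(x)$ be linear from $\alpha_-$ at $x_{j_-}$ to $\alpha_+$ at $x_{j_+}$, and constant outside. Let $\chi(x)$ equal one on $[x_{j_-}-\frac12,x_{j_+}+\frac12]$ and vanish outside $[x_{j_-}-1,x_{j_+}+1]$. Take

$$\tilde\psi=(1-\chi)\psi+\chi e^{i\vartheta}(u+\varphi).$$

Far along the subsequences, (b) holds because $\vartheta$ varies slowly, and (c) holds by Step 4. The phase ramp costs $O(1/(j_+-j_-))$.

In the two transition slabs, $h=e^{i\alpha_\pm}u-\psi$ tends to zero in $L^p$ for $2\le p<6$, and in $L^2$ with weight $V_\infty$. There we also have $|\nabla\tilde\psi|\le|\nabla\psi|+C|h|$. These slabs therefore cost at most $o(1)$.

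In the limit we obtain $0\le H(\varphi)-P$. Taking $\varphi=0$ gives $P=0$, and then $H\ge0$. Step 2 finishes the proof. ∎

## Appendix B: Proof of Theorem 1

### 1. Choice of the barrier

There is a $\kappa>0$ such that, in all large traps:

1. Every $\kappa$-minimizer is regular.
2. Every stationary $\kappa$-minimizer in $\mathcal A_q$ has no zeros within distance $D_0$ of the tracks, and its phase winds $q_m$ times along track $m$.
3. Every normalized state with $E\le E_0+\kappa$ is regular.

Each statement is proved by contradiction. We take a sequence of counterexamples as in Lemma 3 and center it where the statement fails.

For statement 1, the averages converge to nonzero numbers with a common phase.

For statement 2, the potential in the stationary equation is bounded in $L^2_{\rm loc}$ by Lemma 1. Elliptic regularity [16] gives local Hölder bounds, so the convergence is locally uniform. There are then no zeros near the tracks. The phase is nearly constant on any two consecutive balls and the arc between them, so the two definitions of winding agree.

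For statement 3, apply Lemma 3 to $|\psi_k|\in\mathcal A_0$. By (4), $P[\psi_k]\to0$. Hence $\psi_k$ is bounded in $H^1_{\rm loc}$, and its limit has positive modulus and zero current. The limit thus has constant phase, and we conclude as for statement 1.

Fix this $\kappa$ and put $\Delta=\kappa$. Statement 3 is part (iii).

### 2. Changing one winding

The next lemma compares the energies of two sectors. It says nothing about the barrier between them.

**Lemma 4.** *There is $c_1\in(0,1]$ with the following property in all large traps. Let $\psi\in\mathcal A_q$ be normalized and regular, with $E[\psi]\le E_0+c_1R$. For every $q'$ with $|q'-q|=1$, there is a normalized $\psi'\in\mathcal A_{q'}$ with $E[\psi']<E[\psi]+\kappa$.*

*Proof.* Suppose $q_m'=q_m\pm1$. Take an integer $W\ge8$ and a large distance $D$. Let the trap be so large that $J>W$ and the tracks are more than $4D$ from the axis and from each other. Let $\zeta$ equal one within distance $D$ of track $m$ and vanish beyond $2D$.

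In the angular window $\phi_j\le\phi\le\phi_{j+W}$, define

$$\vartheta=\frac JW\big[\Theta(\phi)-\phi_j\big],\qquad F_j=1+\zeta\,(e^{\pm i\vartheta}-1),$$

and put $F_j=1$ elsewhere. Then $|F_j|\le1$, and $|\nabla\vartheta|\le C/W$ on the support of $\zeta$. Multiplication by $F_j$ shifts $W$ phase increments on track $m$ by $\pm2\pi/W$. Since $\psi$ is regular, $F_j\psi\in\mathcal A_{q'}$.

The density changes only in the shell $D\le d\le2D$. Restoring the norm costs at most $C$ times the lost mass. The total energy increase is thus at most

$$\int_{\text{window}}\Big(\frac CW|\mathbf j|+\frac C{W^2}n\Big)+C\int_{\text{window},\,d\ge D}\big(|\psi||\nabla\psi|+n+n^2+|\Phi|n\big).$$

Average over the $J$ windows. Almost every point belongs to a fraction $W/J$ of them. By (4), $\int|\mathbf j|\le\sqrt{2NP}\le C\sqrt{c_1}\,R$. Together with (A1), this bounds the average cost by

$$C\big(\sqrt{c_1}+W^{-1}+WD^{-1/3}\big).$$

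Choose $c_1$ small, $W$ large and then $D$ large to make this less than $\kappa$. ∎

### 3. The minimizers

Put $c=c_1/\kappa$ and fix a target $q^0$ with $|q^0|\le cR$. In the spirit of Ekeland's variational principle [17], minimize

$$E[\psi]+\kappa|q-q^0|\tag{B1}$$

over all $q$ and all normalized $\psi\in\mathcal A_q$.

A minimizing pair $(\psi,q)$ exists. There are finitely many nonempty sectors, each closed under $L^2$ limits. The energy is coercive, and it is weakly lower semicontinuous because the energy space embeds compactly into $L^2\cap L^5$.

By the triangle inequality, $\psi$ is a $\kappa$-minimizer, hence regular. Comparison with a ground state in $\mathcal A_0$ gives

$$E[\psi]\le E_0+\kappa|q^0|\le E_0+c_1R.$$

If $q\ne q^0$, Lemma 4 moves $q$ one step toward $q^0$ and lowers (B1), which is impossible. Therefore $q=q^0$.

Since $\psi$ is regular, all nearby states lie in $\mathcal A_{q^0}$. So $\psi$ is a local minimizer at fixed $N$ and solves the stationary equation. Statement 2 completes part (i).

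For part (ii), consider a normalized state in $\mathcal A_{q^0}$ with energy at most $E[\psi]+\kappa$. It is within $\kappa$ of the minimum of (B1), so it is a $\kappa$-minimizer and is regular. The set of times at which the path lies in $\mathcal A_{q^0}$ is therefore open. It is also closed and contains the initial time, which proves (ii). ∎

Finally, take $W=8$ and $D=1$, and normalize the path $(1-t+tF_j)\psi$, $0\le t\le1$. It ends in a different sector. By Lemma 1, its energy never exceeds $E[\psi]+C$. This is the upper bound on the barrier quoted in Sec. III A.

## Appendix C: Proof of Theorem 2

For small $\tau>0$, choose

$$g-g_{\rm dd}=-\tau,\qquad\gamma=\tau,\qquad A=\tau^{-4},\qquad\lambda=\tau^{11/2},$$

and put $k_0=\tau^5$. Then $\epsilon_{\rm dd}=(1-3\tau^5)^{-1}$.

These values can be made physical. The substitution $\psi\to\sqrt s\,\psi$ maps the model to one with parameters $(g/s,\,g_{\rm dd}/s,\,\gamma/s^{3/2},\,sN)$. It preserves $\epsilon_{\rm dd}$, $E_0/N$, $\mu_0$ and $f_s$, and multiplies $\gamma/g^{5/2}$ by $s$. One value of $s$ therefore gives the Lee-Huang-Yang relation.

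In this appendix, constants are independent of $\tau$. The symbol $o(\cdot)$ refers to $\tau\to0$, with the trap taken sufficiently large for each $\tau$.

### 1. Choice of the particle number

Let $v_0>0$ be the normalized ground state of $-\frac12\partial_y^2+U_\infty$, with energy $E_\perp$. The function

$$p(\nu)=-\tfrac12\nu\int v_0^4+\tfrac25\nu^{3/2}\int v_0^5$$

has a unique minimum $p_*<0$, at some $\nu_*>0$.

Consider the trial function $\sqrt{\nu_*}\,v_0(y)\,\Gamma(\tau x,\tau^4z)$, where $\Gamma\ge0$ is smooth and compactly supported. Per atom, the kinetic energy in $x,z$ and the trap energy in $z$ are $O(\tau^2)$. For the dipolar term we use

$$\int\frac{k_z^2}{k^2}\,dk_y\le\pi|k_z|^{3/2}|k_x|^{-1/2},$$

which gives $O(A\tau^6\tau^{-1/2})=O(\tau^{3/2})$ per atom. These constants depend on $\Gamma$. Letting first $\tau\to0$, and then $\Gamma$ approach the indicator of a square, we find

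$$\mu_0\le E_\perp+\tau p_*+o(\tau).$$

Now fix $\tau$. Place $\lceil tR\rceil$ equally spaced copies of a nearly optimal function for $\mu_0$ on a track. For small $t$ and large traps, their energy per atom is below $\mu_0+\tau^2$.

On the other hand, $E_0/N$ is continuous in $N$. By Sec. II it diverges as $N/R\to\infty$, uniformly in the trap. We can therefore choose $N$ so that (5) holds with some $\varepsilon=\varepsilon(\tau)$ and

$$E_0/N=\mu_0+\tau^2\le E_\perp+\tau p_*+o(\tau).\tag{C1}$$

### 2. Consequences for the density

By the strong maximum principle and (4), a ground state equals a positive function $u$ up to a constant phase. The bound (C1) gives $\int Un\le CN$ and $\int n^{5/2}\le CN/\tau$.

Near track $m$, use coordinates $x=r_m\phi$ and $y=r-r_m$. Integrals over $(x,z)$ include a sum over the tracks. Let $\zeta(y)$ equal one for $|y|\le1/k_0$ and vanish for $|y|\ge2/k_0$. We take $\zeta$ and $\sqrt{1-\zeta^2}$ to have slopes $O(k_0)$. Define

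$$v=\zeta u,\qquad\nu(x,z)=\int v^2dy,\qquad\mathcal F[v]=\int\Big[\tfrac12(\partial_yv)^2+(U_\infty-E_\perp)v^2+f(v^2)\Big]dy.$$

Outside the layers $|y|\le1/k_0$, the mass is $O(k_0^2N)$ and $U>E_\perp$. Localizing the radial kinetic energy with $\zeta$ and $\sqrt{1-\zeta^2}$ costs $O(k_0^2N)$. Also $f(\zeta^2n)\le\max\{0,f(n)\}\le f(n)+C\tau n$. The errors per atom from curvature and from $U-U_\infty$ vanish as the trap becomes large. Hence $\int\nu=N+o(N)$ and

$$E_0-E_\perp N\ge\int\mathcal F[v]\,dx\,dz+\frac{\lambda^2}2\int z^2n+\frac A2\langle n,Kn\rangle-o(\tau N).\tag{C2}$$

For a sufficiently large fixed $\nu_1$, we claim that

$$\frac{\mathcal F[v]}\tau\ge(p_*-o(1))\nu+\Xi(\nu),\qquad\Xi(\nu)=\begin{cases}\nu\,[p(\nu)-p_*],&\nu\le\nu_1,\\ \nu^{3/2},&\nu>\nu_1.\end{cases}\tag{C3}$$

Let $Y=\int(y^2v^2+v^5)dy$. Splitting at $|y|=Y^{3/13}$ and using Hölder's inequality gives $\nu\le CY^{7/13}$. The quadratic part of $\mathcal F$ is nonnegative, so for $\tau\le1$

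$$\mathcal F/\tau\ge cY-C\nu\ge c\nu^{13/7}-C\nu.$$

This proves (C3) for $\nu>\nu_1$.

For $\nu\le\nu_1$, we need only consider $\mathcal F\le C\tau\nu$. The quadratic part is then $O(\tau\nu)$, and the spectral gap forces $v/\sqrt\nu\to v_0$ in $H^1(\mathbb R)$. Thus $\int f(v^2)dy=\tau\nu[p(\nu)+o(1)]$, which proves the other case.

Combining (C1)–(C3) gives

$$\int\Xi(\nu)=o(N),\qquad k_0^2\int z^2n=o(N),\qquad\langle n,Kn\rangle=o(k_0N).\tag{C4}$$

Let $h(x,z)$ be the indicator of $\{\nu>\nu_*/2\}$. We have $\nu(1-h)\le C\,\Xi(\nu)$. For every $t>0$ we also have $|\nu-\nu_*h|^{3/2}\le t\nu+C_t\,\Xi(\nu)$. Therefore

$$\int h\le CN,\qquad\int\nu(1-h)=o(N),\qquad\int|\nu-\nu_*h|^{3/2}=o(N).\tag{C5}$$

The column density is thus nearly two-valued.

### 3. A potential flow close to rigid rotation

Using $ue^{i\Omega S}$ as a trial state for $E(\Omega)$ gives Leggett's variational bound [15] in the form

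$$f_s\le\frac1{I_c}\int n\,|\nabla S-r\hat{\boldsymbol\phi}|^2.\tag{C6}$$

We construct $S$ by projecting onto gradients, as in the theory of composite media [18].

On each $(x,z)$ cylinder, split $h=h_<+h_>$ into Fourier components with $|k_z|\le k_0$ and $|k_z|>k_0$. With two-dimensional derivatives, set

$$\theta=\nabla^{-2}\partial_xh_>,\qquad\xi=\nabla^{-2}\partial_zh_>,\qquad\mathbf b=h\hat{\mathbf x}-\nabla\theta.$$

Second-order Riesz transforms, and multipliers of bounded variation in $k_z$, are bounded on $L^s$ for $1<s<\infty$ [19]. By scaling, the bounds do not depend on the circumference. Applying this also to the multiplier $k_0/k_z$ restricted to $|k_z|>k_0$, we get

$$\|\nabla\theta\|_s+k_0\|\theta\|_s+\|\nabla\xi\|_s+k_0\|\xi\|_s\le C_sN^{1/s}.\tag{C7}$$

Plancherel's theorem gives

$$\|\mathbf b\|_2^2=\|h_<\|_2^2+\int h\,\partial_z\xi.$$

We show that both terms are $o(N)$.

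For the first, put $\ell(x)=\int h\,dz$. Since $0\le h\le1$, we have $\ell^3\le12\int z^2h\,dz$. Using $h\le2\nu/\nu_*$ and (C4),

$$\|h_<\|_2^2\le\frac{k_0}\pi\int\ell^2dx\le\frac{k_0}\pi\Big(\int\ell\,dx\int\ell^3dx\Big)^{1/2}=o(N).$$

For the second, (C5) and (C7) with $s=3$ let us replace $h$ by $\nu/\nu_*$, with error $o(N)$. The three-dimensional function $\tilde\xi=(r_m/r)\zeta^2\xi$ satisfies $\|\nabla\tilde\xi\|_2^2\le CN/k_0$. By the Cauchy-Schwarz inequality in Fourier space and (C4),

$$\Big|\int\nu\,\partial_z\xi\,dx\,dz\Big|=\Big|\int n\,\partial_z\tilde\xi\,d^3r\Big|\le\langle n,Kn\rangle^{1/2}\|\nabla\tilde\xi\|_2=o(N).$$

Thus $\int|\mathbf b|^2=o(N)$. Since $\int|\mathbf b|^{10}\le CN$, also $\int|\mathbf b|^6=o(N)$. With (C5), we conclude that

$$\int\nu\,|\hat{\mathbf x}-\nabla\theta|^2\le2\int\nu(1-h)+2\|\nu\|_{3/2}\|\mathbf b\|_6^2=o(N).\tag{C8}$$

It remains to control the layers $1/k_0\le|y|\le2/k_0$. Let $\nu_t$ and $Y_t$ be the integrals of $n$ and $y^2n+n^{5/2}$ across them. We have $\nu_t\le k_0^2Y_t$ and, as before, $\nu_t\le CY_t^{7/13}$. Together these give $\nu_t^{3/2}\le Ck_0^{5/6}Y_t$. Since $\int Y_t\le CN/\tau$, we get $\int\nu_t^{3/2}=o(N)$. Hölder's inequality and (C7) with $s=6$ then yield

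$$\int\nu_t\big(|\nabla\theta|^2+k_0^2\theta^2\big)=o(N).\tag{C9}$$

Take $S=r_m\zeta\theta$ near track $m$, and $S=0$ elsewhere. The region outside $|y|\le1/k_0$ contributes $o(NR^2)$ to $\int r^2n$. Together with (C8) and (C9), this gives

$$\int n\,|\nabla S-r\hat{\boldsymbol\phi}|^2=o(NR^2).$$

Since $I_c\ge cNR^2$, the right side of (C6) is below $\min\{\eta,1\}$ for small $\tau$. If $n$ were rotationally symmetric, then $\int n\,\partial_\phi S=0$ and that right side would be at least one. Every ground state therefore breaks rotational symmetry and has $f_s<\eta$. ∎
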